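# Supersymmetric Holomorphic Masses in AdS/CFT Beyond the Probe Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probe D7-branes on a holomorphic curve $y(z)$ in the D3-brane background preserve $d=2$ $\mathcal N=(4,0)$ supersymmetry (SUSY), and are dual to flavour fields with a holomorphic mass $m(z)$. We construct their back-reaction in type IIB supergravity (SUGRA). For any number $N_f$ of D7-branes, each on its own curve, we reduce the Killing spinor and field equations to one equation of Monge–Ampère type. We solve it for arbitrary holomorphic masses as a power series in $g_sN_f$, and prove that the series has a non-zero radius of convergence, uniformly down to the D3-brane horizon. The proof uses long-distance cutoffs, which keep us below the Landau pole, and gives the D7-branes a small thickness. At the horizon these solutions approach the back-reacted 8ND D3/D7 intersection, so SUSY enhancement to $\mathcal N=(8,0)$ survives back-reaction. For masses proportional to $1/z$ we linearise the equation and obtain exact $AdS_3$ solutions, with D7-branes of zero thickness and no expansion in $g_sN_f$.

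## 1 Introduction and summary

Strongly coupled matter is rarely homogeneous. Lattices and impurities control transport in correlated metals, and dense quark matter may form crystals. Holography can describe such systems, but breaking translations generally turns Einstein's equations into non-linear partial differential equations. A common way around this is to put the inhomogeneity in a probe sector, at the price of discarding its effect on all other fields. In this paper we use SUSY to keep that effect, for an infinite-dimensional family of inhomogeneous couplings.

Our system is the intersection of $N_c$ D3-branes and $N_f$ D7-branes in table 1. We use the coordinates

$$z=x_2+ix_3,\qquad y=x_8+ix_9,\qquad w=(x_4,x_5,x_6,x_7).\tag{1.1}$$

D7-branes at constant $y$ have four Neumann–Dirichlet (ND) directions. They add fundamental hypermultiplets of mass $m=y/(2\pi\alpha')$ to the $\mathcal N=4$ supersymmetric Yang–Mills (SYM) theory on the D3-branes. D7-branes at constant $z$ have eight ND directions, and add chiral fermions along $(x_0,x_1)$.

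| | $x_0,x_1$ | $z$ | $y$ | $w$ |
|---|:-:|:-:|:-:|:-:|
| D3 | • | • | – | – |
| 4ND D7 | • | • | – | • |
| 8ND D7 | • | – | • | • |

*Table 1: The flat branes. Our D7-branes fill $(x_0,x_1,w)$ and a holomorphic curve in $(z,y)$.*

Capuozzo et al. [1] proved that any holomorphic $y(z)$ is a BPS embedding of probe D7-branes, preserving $\mathcal N=(4,0)$ SUSY. They argued that SUSY enhances to $\mathcal N=(8,0)$ at a zero of $y(z)$, and they excised poles. Ref. [2] extended the construction to other probe branes and to several holomorphic coordinates. The field theory proofs of SUSY in ref. [1] hold for any $N_f$, but the gravity solutions of refs. [1, 2] hold only in the limit where

$$\nu\equiv\frac{g_sN_f}{2\pi}=\frac{\lambda}{8\pi^2}\frac{N_f}{N_c}\tag{1.2}$$

goes to zero. Here $\lambda=4\pi g_sN_c$ is the 't Hooft coupling. Ref. [1] left back-reaction as an open problem.

Back-reacted solutions are known for flat 4ND D7-branes [3, 4], and for flat 8ND D7-branes [5, 6]. Both cases reduce to linear equations. D3-branes on holomorphic curves, without D7-branes, obey a non-linear equation of Monge–Ampère type [7, 8], whose scaling solutions were recently studied in ref. [9]. Existence of solutions to such equations is usually argued from a perturbation series whose convergence is assumed [8, 10]. The issue is not a formality: for orthogonally intersecting D3-branes, ref. [11] found that perturbation theory fails at second order.

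Our main result is that the holomorphic embeddings of ref. [1] extend to solutions of the full non-linear SUGRA equations at finite $\nu$, with the same four supercharges. In secs. 2.2 and 3 we reduce the problem to a single scalar equation, eq. (2.8), which extends the equation of ref. [8] to include D7-branes. In sec. 2.4 we solve it for arbitrary holomorphic masses, which may differ between flavours, by a series in $\nu$ that we prove converges. To our knowledge these are the first back-reacted duals of holomorphic flavour masses.

We then study zeroes and poles. In sec. 4.2 we prove that near the horizon our solutions approach the geometry of refs. [5, 6], with 8ND D7-branes at the zeroes of the masses. In sec. 4.3 we solve the case $m_f\propto1/z$ exactly. There the pole need not be excised, and describes a superconformal defect. The local form of that metric is a double analytic continuation of the bubbling geometries with D7-branes of ref. [12], and for $N_f=0$ it is the surface operator geometry of ref. [13]. Our contributions in that case are the connection to holomorphic masses and the explicit solution, eq. (4.9).

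Our general existence proof has three restrictions. It applies inside a box $|z|<R$, $|y|^2+|w|^2<\Lambda^2$. It spreads each D7-brane over a core of dimensionless radius $\delta$, outside of which the axio-dilaton is exactly that of localised D7-branes. Finally, it needs $\nu\le\nu_*\delta^\beta$, where $\beta>0$ may be as small as we like and $\nu_*$ depends on $\beta$. We do not prove that the limit $\delta\to0$ exists at fixed $\nu$. The solutions of sec. 4.3 have $\delta=0$ and do not need small $\nu$.

Sec. 2 contains the construction, sec. 3 the SUSY analysis, and sec. 4 the holographic interpretation. Sec. 5 lists open problems, and the appendix contains the estimates used in secs. 2.4 and 4.2.

## 2 Back-reacted holomorphic solutions

### 2.1 Review: D3-brane background and probe D7-branes

With $\rho=|w|$ and $r^2=\rho^2+|y|^2$, the D3-brane metric is

$$ds^2=H_0^{-1/2}\left(-dx_0^2+dx_1^2+|dz|^2\right)+H_0^{1/2}\left(|dy|^2+dw^2\right),\qquad H_0=H_\infty+\frac{L^4}{r^4},\tag{2.1}$$

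where $L^4=4\pi g_sN_c\alpha'^2$. The asymptotically flat solution has $H_\infty=1$, while $AdS_5\times S^5$ has $H_\infty=0$. We allow both. Our $z$ and $y$ are $\sqrt2$ times those of ref. [1].

We place the $f$-th D7-brane on the curve $q_f(z,y)=0$, with $q_f$ holomorphic and dimensionless. A mass $m_f(z)$ corresponds to

$$q_f=\frac{y-2\pi\alpha'\,m_f(z)}{\Lambda},\tag{2.2}$$

with $\Lambda$ a reference length. The embeddings of ref. [1] have all $m_f$ equal. We will not need $q_f$ to be linear in $y$, so we also cover curves such as $zy=c$ and $y^2=cz$.

### 2.2 Ansatz and master equation

Let $z^m=(z,y)$. We write $d_4=\partial+\bar\partial$ for the exterior derivative in these directions, and define $d^c=i(\bar\partial-\partial)$. The index $i=4,\dots,7$ labels the $w$ directions, whose flat Laplacian, Hodge star and volume form are $\Delta_w$, $*_w$ and $\mathrm{vol}_w$. We set the three-form fluxes to zero and take, in Einstein frame,

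$$
\begin{aligned}
ds^2&=H^{-1/2}\left(-dx_0^2+dx_1^2+g_{m\bar n}\,dz^md\bar z^n\right)+H^{1/2}dw^2,\\
F_5&=(1+*)\,dx_0\wedge dx_1\wedge d\left(H^{-1}J\right),\qquad J=\tfrac i2\,g_{m\bar n}\,dz^m\wedge d\bar z^n,\\
\mathrm{Im}\,\tau&=\sigma/g_s,\qquad F_1=-d^c\sigma/g_s .
\end{aligned}\tag{2.3}
$$

Here $H$ and $g_{m\bar n}$ may depend on all coordinates except $(x_0,x_1)$, while $\sigma$ depends only on $z^m$ and $\bar z^m$. Wherever $d_4d^c\sigma=0$ we have $F_1=d\,\mathrm{Re}\,\tau$ with a holomorphic axio-dilaton $\tau$. The choice with unit monodromy around each D7-brane is

$$\tau=\frac{i}{g_s}+\frac1{2\pi i}\sum_f\log q_f,\qquad \sigma=1+\nu s,\qquad s=-\frac1{N_f}\sum_f\log|q_f| .\tag{2.4}$$

In sec. 3 we will prove that eq. (2.3) preserves $\mathcal N=(4,0)$ SUSY and solves the SUGRA equations if

$$d_4J=0,\qquad \det g_{m\bar n}=\sigma H,\qquad \Delta_wJ+d_4d^cH=0.\tag{2.5}$$

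Given the first two conditions, the third is $dF_5=0$, as we now show. Define $G=H^{1/2}d(H^{-1}J)$. The electric part of $F_5$ is manifestly closed. Up to a sign, the magnetic part is $*_8G$, the dual of $G$ in the eight directions transverse to $(x_0,x_1)$.

Differentiating $\det g_{m\bar n}=\sigma H$ with respect to $x_i$ shows that the self-dual part of the $(1,1)$-form $\partial_iJ$ is $\frac12(\partial_i\log H)J$. Hence $*_4\partial_iJ=(\partial_i\log H)J-\partial_iJ$, with $*_4$ the Hodge star of $g$, and so

$$G=-H^{-1/2}\left(d_4\log H\wedge J+*_4\partial_iJ\wedge dx_i\right).$$

Using $*_4(d_4H\wedge J)=d^cH$ and including the warp factors, we find

$$\mathcal F\equiv-*_8G=\partial_iJ\wedge *_wdx_i+d^cH\wedge\mathrm{vol}_w,\qquad d\mathcal F=\left(\Delta_wJ+d_4d^cH\right)\wedge \mathrm{vol}_w,\tag{2.6}$$

which proves the claim.

Eq. (2.5) contains the known cases. If $\sigma$ depends only on $y$, then $g=\mathrm{diag}(1,\sigma H)$ gives $(\sigma\Delta_w+4\partial_y\partial_{\bar y})H=0$, the equation of refs. [3, 4]. If $\sigma$ depends only on $z$, then $g=\mathrm{diag}(\sigma,H_0)$ with $H=H_0$ is the solution of refs. [5, 6]. Constant $\sigma$ gives the D3-brane webs of ref. [8].

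For general $\sigma$ we solve the first and third conditions with one real function $\phi$:

$$g_{z\bar z}=1+\phi_{z\bar z},\quad g_{z\bar y}=\phi_{z\bar y},\quad g_{y\bar y}=H_0+\phi_{y\bar y},\quad H=H_0-\tfrac14\Delta_w\phi,\tag{2.7}$$

where subscripts on $\phi$ denote derivatives. This shifts $\mathcal F$ by the exact form $\frac14d(d^c\partial_i\phi\wedge*_wdx_i)$, so for smooth $\phi$ the flux through the $S^5$ remains exactly $N_c$. The determinant condition becomes our master equation,

$$\boxed{\;\mathcal L\phi=4(\sigma-1)-\frac{\sigma-1}{H_0}\Delta_w\phi-\frac4{H_0}\left(\phi_{z\bar z}\phi_{y\bar y}-\phi_{z\bar y}\phi_{y\bar z}\right)\;}\tag{2.8}$$

where

$$\mathcal L\equiv4\partial_z\partial_{\bar z}+H_0^{-1}\left(4\partial_y\partial_{\bar y}+\Delta_w\right)\tag{2.9}$$

is proportional to the static scalar Laplacian of eq. (2.1).

### 2.3 Subtleties about Landau poles and D7-brane cores

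Two features of eq. (2.4) require care.

First, $\sigma$ must be positive. It is superharmonic in both $y$ and $z$, and a superharmonic function on the plane that is bounded below is constant. No solution with the axio-dilaton (2.4) can therefore cover all of space. At large $|y|$ the obstruction is the usual Landau pole. At large $|z|$ it arises because a non-constant entire mass eventually exceeds the Landau scale. We thus work in

$$\mathcal M=\{|z|<R,\ 0<r<\Lambda\},\tag{2.10}$$

with the edge at $|z|=R$, $r=\Lambda$ rounded off in an $SO(6)$-invariant way, and we impose $\phi=0$ on the boundary. A Dirichlet problem was used in a similar spirit for Poincaré-invariant flavours in ref. [14]. The region $\mathcal M$ includes the whole infinite throat $r\to0$, where we require only that $\phi$ is bounded.

Second, $\sigma$ diverges on the D7-branes, where SUGRA is not reliable. We replace the D7-brane at $q_f=0$ by a smooth, rotationally symmetric distribution of D7-branes at $q_f=b$, with $|b|\le\delta\le1$. This is the standard smearing procedure [15], restricted to a thin core. It replaces $\log|q|$ in $s$ by its convolution with the distribution,

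$$\ell_\delta(q)=\log\delta+\ell_1(q/\delta).\tag{2.11}$$

By the mean value property, $\ell_\delta(q)=\log|q|$ for $|q|\ge\delta$. Outside the cores the dilaton and $F_1$ are therefore exactly those of localised D7-branes. For large $N_f$ the cores also have a direct meaning: they describe flavours whose holomorphic masses differ by small constants.

### 2.4 Solution of the master equation

Substituting $\phi=\sum_{n\ge1}\nu^n\phi^{(n)}$ into eq. (2.8) gives $\mathcal L\phi^{(1)}=4s$ and, for $n\ge2$,

$$\mathcal L\phi^{(n)}=-\frac{s}{H_0}\Delta_w\phi^{(n-1)}-\frac4{H_0}\sum_{k=1}^{n-1}\left(\phi^{(k)}_{z\bar z}\phi^{(n-k)}_{y\bar y}-\phi^{(k)}_{z\bar y}\phi^{(n-k)}_{y\bar z}\right).\tag{2.12}$$

We will prove the following statement.

*Fix $L$, $R$, $\Lambda$, a constant $B$, and $\beta\in(0,1)$. Let the $q_f$ be holomorphic in a neighbourhood of $\{|z|\le R,\ |y|\le\Lambda\}$, with the $q_f$ and their first derivatives bounded by $B$ on that set. Then there is a $\nu_*>0$, independent of $N_f$ and $\delta$, such that for $\nu\le\nu_*\delta^\beta$ the series converges to a smooth $SO(4)$-invariant solution of eq. (2.8) on $\mathcal M$. The functions $\sigma$ and $H$ are positive, and $g_{m\bar n}$ is positive definite.*

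The difficulty is the throat, where $H_0$ diverges and $\mathcal L$ degenerates. We remove it by inverting the six transverse coordinates,

$$X=\frac{L^2}{r^2}\,(y,w)\in\mathbb R^6,\tag{2.13}$$

which sends the horizon to $|X|\to\infty$. In these coordinates

$$\mathcal L=4\partial_z\partial_{\bar z}+\frac{1}{1+H_\infty L^4/|X|^4}\left(\Delta_X-\frac{8}{|X|^2}X\cdot\nabla_X\right).\tag{2.14}$$

Since $|X|>L^2/\Lambda$ on $\mathcal M$, this operator is uniformly elliptic, and its coefficients and all their derivatives are bounded.

Let $\|\cdot\|_\beta$ and $\|\cdot\|_{2,\beta}$ be the uniform Hölder norms $C^{0,\beta}$ and $C^{2,\beta}$ on $\mathcal M$, in the flat coordinates $(z,X)$. We need three facts, which we prove in the appendix.

1. For any $f$ with $\|f\|_\beta<\infty$, the equation $\mathcal Lu=f$ has a unique bounded solution vanishing on the boundary, and $\|u\|_{2,\beta}\le C_1\|f\|_\beta$.
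2. If $\partial_I$ and $\partial_K$ are Cartesian derivatives along $(y,w)$, then $u_{z\bar z}$, $H_0^{-1/2}\partial_Iu_z$ and $H_0^{-1}\partial_I\partial_Ku$ each have $\|\cdot\|_\beta$ norm at most $C_2\|u\|_{2,\beta}$.
3. The source obeys $S\equiv\|s\|_\beta\le C_3\,\delta^{-\beta}$.

The constants do not depend on $N_f$ or $\delta$.

The factor $1/H_0$ in eq. (2.12) is exactly what we need to write each term as a product of quantities bounded in facts 2 and 3. The norm $\|\cdot\|_\beta$ is submultiplicative, so the numbers $a_n=\|\phi^{(n)}\|_{2,\beta}$ obey

$$a_1\le CS,\qquad a_n\le C\Big(Sa_{n-1}+\sum_{k=1}^{n-1}a_ka_{n-k}\Big),\tag{2.15}$$

for some $C\ge1$. By induction $a_n\le b_n$, where $b_1=CS$ and $b_n=2C\sum_{k=1}^{n-1}b_kb_{n-k}$. This is the Catalan recursion. Since the $(n-1)$-th Catalan number is at most $4^{n-1}$,

$$\|\phi^{(n)}\|_{2,\beta}\le CS\,(8C^2S)^{n-1}.\tag{2.16}$$

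For $\nu S\le1/(16C^2)$ the series converges in $C^{2,\beta}$. Its sum then solves eq. (2.8), and $\|\phi\|_{2,\beta}\le2C\nu S$. By facts 2 and 3, the quantities

$$\sigma-1,\quad g_{z\bar z}-1,\quad \frac{g_{z\bar y}}{\sqrt{H_0}},\quad \frac{g_{y\bar y}}{H_0}-1,\quad \frac H{H_0}-1\tag{2.17}$$

are all $O(\nu\delta^{-\beta})$, uniformly on $\mathcal M$. Decreasing $\nu_*$ if necessary gives positivity, and makes eq. (2.8) uniformly elliptic at $\phi$. Elliptic regularity then implies that $\phi$ is smooth, with bounded $(z,X)$ derivatives of every order. Uniqueness in fact 1 makes each $\phi^{(n)}$ invariant under $SO(4)$. This completes the proof.

The cores can be thinner than any given power of $\nu$. Choosing $\beta<1/n$ allows $\delta=\nu^n$ for all sufficiently small $\nu$.

At first order in $AdS_5\times S^5$ we need neither the box nor the cores. When $H_\infty=0$, eq. (2.14) is $\mathcal L=|X|^4\,\Delta_{\mathbb R^8}\,|X|^{-4}$, so the flat Green's function of $\mathbb R^8$ gives the particular solution

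$$\phi^{(1)}=-\frac{2|X|^4}{\pi^4}\int\frac{d^2z'\,d^6X'}{|X'|^4}\,\frac{s(z',y')}{\left(|z-z'|^2+|X-X'|^2\right)^3}.\tag{2.18}$$

For polynomial $q_f$ this integral converges over all of $\mathbb R^8$ even at $\delta=0$, because $s$ has only logarithmic singularities and logarithmic growth.

## 3 Supersymmetry analysis

We use the conventions of ref. [16], in which the SUSY parameter is a complex Weyl spinor $\varepsilon$. Without three-form fluxes the Killing spinor equations are

$$\bar P_M\Gamma^M\varepsilon=0,\qquad \delta\psi_M=\Big(\nabla_M-\frac i2Q_M+\frac{i}{16\cdot5!}F_{N_1\dots N_5}\Gamma^{N_1\dots N_5}\Gamma_M\Big)\varepsilon=0,\tag{3.1}$$

with $P=(iF_1-d\,\mathrm{Im}\,\tau)/(2\,\mathrm{Im}\,\tau)$ and $Q=-F_1/(2\,\mathrm{Im}\,\tau)$. For our ansatz,

$$P=-\partial\log\sigma,\qquad Q=\tfrac12d^c\log\sigma.\tag{3.2}$$

### 3.1 The solutions preserve four supercharges of the same $d=2$ chirality

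Write $H=e^{-4A}$. We choose the frame $e^\mu=e^Adx_\mu$ for $\mu=0,1$, and $e^i=e^{-A}dx_i$. For $a=2,3,8,9$ we choose a unitary frame $e^a$ of the metric $e^{2A}g$ such that

$$j\equiv e^{2A}J=e^2\wedge e^3+e^8\wedge e^9,\qquad (e^2+ie^3)\wedge(e^8+ie^9)=\sqrt\sigma\,dz\wedge dy .\tag{3.3}$$

The second equality is possible because $\det g_{m\bar n}=\sigma H$. We will show that the Killing spinors are

$$\varepsilon=H^{-1/8}\eta,\qquad \Gamma^{01}\eta=-\eta,\qquad\Gamma^{23}\eta=\Gamma^{89}\eta=-i\eta,\tag{3.4}$$

with constant $\eta$. Up to orientation conventions, these are the projections that ref. [1] obtained from $\kappa$ symmetry. They leave 2 of the 16 complex components, meaning four real supercharges. All have $\Gamma_{01}=+1$, so the SUSY is $\mathcal N=(4,0)$.

The dilatino equation holds because $\bar P$ is a $(0,1)$-form, and $(\Gamma^2-i\Gamma^3)\eta=(\Gamma^8-i\Gamma^9)\eta=0$.

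For the gravitino equation, let $e_M$ be the dual frame and $A_M=e_M(A)$. The dependence of the frame on $w$ is described by $e_i(e^a)=k_{iab}e^b$. The complex structure and the $(2,0)$-form in eq. (3.3) are independent of $w$, so each matrix $k_i$ lies in $\mathfrak{sl}(2,\mathbb C)$. Local $SU(2)$ frame rotations leave $\eta$ invariant, and we use them to remove the antisymmetric part of $k_i$ at the point under consideration. Each $k_i$ is then symmetric, traceless, and commutes with $j_{ab}$.

With $\mathsf a=A_a\Gamma^a$ and $\mathsf b=A_i\Gamma^i$, the covariant derivatives are

$$
\begin{aligned}
\nabla_\mu&=e_\mu+\tfrac12\Gamma_\mu(\mathsf a+\mathsf b),\\
\nabla_i&=e_i-\tfrac12\Gamma_i\mathsf a-\tfrac12\Gamma_{il}A_l,\\
\nabla_a&=\nabla^g_a+\tfrac12\Gamma_{ab}A_b+\tfrac12k_{iab}\Gamma^b\Gamma^i,
\end{aligned}\tag{3.5}
$$

where $l=4,\dots,7$ and $\nabla^g$ is the spinor derivative of $g$ at fixed $w$.

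The electric and magnetic parts of $F_5$ act equally on $\Gamma_M\varepsilon$. The flux term in eq. (3.1) is therefore $\frac i8\Gamma^{01}\mathsf G\,\Gamma_M\varepsilon$, where $\mathsf G=\frac1{3!}G_{MNP}\Gamma^{MNP}$. Using $d_4J=0$,

$$G=4\,d_4A\wedge j+e^i\wedge\left(2A_i\,j+t_i\right),\qquad (t_i)_{ab}=2k_{iac}\,j_{cb}.$$

Defining $\mathsf j=\frac12j_{ab}\Gamma^{ab}$, and $\mathsf t_i$ similarly, we have

$$\mathsf G=2\{\mathsf a,\mathsf j\}+2\,\mathsf b\,\mathsf j+\Gamma^i\mathsf t_i .\tag{3.6}$$

The projections give $\mathsf j\,\varepsilon=-2i\varepsilon$ and $j_{ab}\Gamma^b\varepsilon=-i\Gamma_a\varepsilon$. They also give $\mathsf t_i\varepsilon=0$, since $t_i$ is a primitive $(1,1)$-form. From $[\mathsf j,\Gamma_a]=-2j_{ab}\Gamma^b$, and the same identity for $\mathsf t_i$, we obtain

$$\mathsf j\,\Gamma_a\varepsilon=0,\qquad \mathsf j\,\Gamma_b\Gamma_a\varepsilon=(4j_{ab}-2i\Gamma_a\Gamma_b)\varepsilon,\qquad \mathsf t_i\Gamma_a\varepsilon=4ik_{iab}\Gamma^b\varepsilon .$$

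These relations imply

$$
\begin{aligned}
\mathsf G\,\varepsilon&=-4i(\mathsf a+\mathsf b)\varepsilon,\\
\mathsf G\,\Gamma_i\varepsilon&=-4i(\mathsf a+\mathsf b)\Gamma_i\varepsilon,\\
\mathsf G\,\Gamma_a\varepsilon&=\left(-4i\Gamma_a\mathsf a+8j_{ab}A_b-4ik_{iab}\Gamma^b\Gamma^i\right)\varepsilon .
\end{aligned}\tag{3.7}
$$

Combining eqs. (3.5) and (3.7), and using that $\Gamma_\mu$ commutes with $\Gamma^{01}\mathsf G$, we find

$$
\begin{aligned}
\delta\psi_\mu&=e_\mu(\varepsilon),\\
\delta\psi_i&=\left(e_i-\tfrac12A_i\right)\varepsilon,\\
\delta\psi_a&=\left(\nabla^g_a-\tfrac12A_a-ij_{ab}A_b-\tfrac i2Q_a\right)\varepsilon .
\end{aligned}\tag{3.8}
$$

The first two vanish for $\varepsilon=e^{A/2}\eta$. In the third, $j_{ab}A_b\,e^a=\frac14d^c\log H$. Because $g$ is Kähler, only the $U(1)$ part of its spin connection acts on $\eta$, and in the frame (3.3) this gives $\nabla^g\eta=\frac i4(d^c\log\det g_{m\bar n})\eta$. Hence

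$$\delta\psi_a\,e^a=\frac i4\,d^c\log\left(\frac{\det g_{m\bar n}}{\sigma H}\right)\varepsilon=0 .\tag{3.9}$$

We never used $d_4d^c\sigma=0$, so SUSY is preserved inside the cores as well as outside. The rotation $(x_1,x_3)\to(-x_1,-x_3)$ exchanges $z$ with $\bar z$ and reverses the $d=2$ chirality. It thus produces the solutions for antiholomorphic masses, with $\mathcal N=(0,4)$ SUSY.

### 3.2 The remaining equations of motion

The three-form equations hold trivially, and we checked the five-form equation in sec. 2.2. The D7-brane current is the $(1,1)$-form $dF_1$, which vanishes outside the cores. Since every constituent D7-brane is holomorphic, their total number per unit normal area is $n_7=\frac12j^{ab}(dF_1)_{ab}$.

On functions of $z^m$ and $\bar z^m$, the ten-dimensional Laplacian is $H^{1/2}$ times the Kähler Laplacian of $g$. The same relation holds for the divergence of $F_1$. It follows that $\nabla^2\,\mathrm{Im}\,\tau=-n_7$ and that $F_1$ is co-closed. Moreover, $F_1$ is orthogonal to $d\,\mathrm{Im}\,\tau$ and has the same norm. With $e^{-\Phi}=\mathrm{Im}\,\tau$ we thus find

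$$d\left(e^{2\Phi}*F_1\right)=0,\qquad\nabla^2\Phi=e^{2\Phi}|F_1|^2+e^\Phi n_7,\tag{3.10}$$

which are the axion and dilaton equations, including the D7-brane source.

For Einstein's equation, define $E_{MN}=R_{MN}-2P_{(M}\bar P_{N)}-\frac1{96}F_{MK_1\dots K_4}F_N{}^{K_1\dots K_4}$. When eq. (3.1) holds and $F_5$ and $F_1$ are closed, the integrability condition is $E_{MN}\Gamma^N\varepsilon=0$ [16]. Non-zero $dF_1$ enters that calculation only through the curvature of $Q$, which gives

$$E_{MN}\Gamma^N\varepsilon=\tfrac i2e^\Phi(dF_1)_{MN}\Gamma^N\varepsilon .\tag{3.11}$$

By $d=2$ Poincaré symmetry, $E_{\mu\nu}\propto\eta_{\mu\nu}$ and $E_{\mu a}=E_{\mu i}=0$. Eq. (3.11) with $M=\mu$ then sets $E_{\mu\nu}=0$. For the other components we use $i\Gamma_b\varepsilon=-j_{bc}\Gamma^c\varepsilon$, together with the fact that no non-zero real spacelike vector annihilates $\varepsilon$. The only components that survive are

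$$E_{ab}=\tfrac12e^\Phi(dF_1)_{ac}\,j_{bc}.\tag{3.12}$$

Outside the cores this is the source-free Einstein equation. Inside, each constituent contributes $\frac12e^\Phi$ times its density times the projector onto its two normal directions, which is the trace-reversed stress tensor of a D7-brane. Every solution of eq. (2.5) therefore solves the SUGRA equations.

## 4 Near-horizon limit and holographic duality

### 4.1 SYM side: a holomorphic coupling

Beyond the probe limit the flavours renormalise the gauge coupling. Where the masses vary slowly, the one-loop threshold correction to the holomorphic coupling gives

$$\tau_{\rm IR}(z)=\tau_{\rm UV}+\frac1{2\pi i}\sum_f\log\frac{m_f(z)}{M},\tag{4.1}$$

with $M$ the scale at which $\tau_{\rm UV}$ is defined. This agrees with eq. (2.4) at $y=0$ for $M=\Lambda/(2\pi\alpha')$, up to a constant $\theta$-angle. Around a common zero of degree $D$, the $\theta$-angle winds by $2\pi N_fD$. This is the winding whose anomaly inflow cancels the gauge anomaly of $N_fD$ chiral fermions [17]. We thus expect the infrared theory to be $\mathcal N=4$ SYM with coupling $\tau_{\rm IR}(z)$, coupled to those fermions. We now confirm this on the gravity side.

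### 4.2 Gravity side: zeroes and SUSY enhancement

For each $y$, let $\hat\phi$ solve the two-dimensional Poisson problem

$$\hat\phi_{z\bar z}=\sigma-1\quad\text{for }|z|<R,\qquad\hat\phi=0\quad\text{for }|z|=R.\tag{4.2}$$

In the appendix we prove that the solution of sec. 2.4 obeys

$$\phi-\hat\phi=O(r^2)\quad\text{as }r\to0,\tag{4.3}$$

and that the same bound holds for all $(z,X)$ derivatives. The bound is uniform in $z$, including at zeroes of the masses. Since $\hat\phi$ is smooth in $(z,y)$ and independent of $w$, eq. (2.7) gives $g_{z\bar z}=\sigma+O(r^2)$, and the last three quantities in eq. (2.17) are $O(r^2)$. Up to relative corrections of order $r$, the metric is therefore

$$ds^2=H_0^{-1/2}\left(-dx_0^2+dx_1^2+\sigma_0\,|dz|^2\right)+H_0^{1/2}\left(dr^2+r^2ds^2_{S^5}\right),\qquad\sigma_0=\sigma|_{y=0}.\tag{4.4}$$

The five-form converges at the same rate. Its leading term comes from $d\log H_0$, which is of order $r$ in the coordinates $(z,X)$, while the corrections are $O(r^2)$.

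Outside the cores $\sigma_0=g_s\,\mathrm{Im}\,\tau_{\rm IR}$, and eq. (4.4) is the solution of refs. [5, 6], with $N_fD$ 8ND D7-branes at a common zero of degree $D$. This limit is $SO(6)$ invariant. A rotation by $\pi$ in the $(x_7,x_8)$ plane maps the spinors (3.4) to four more Killing spinors, with $\Gamma^{89}=+i$ and the same $d=2$ chirality. SUSY thus enhances to $\mathcal N=(8,0)$, and $SO(4)$ to $SO(6)$, at finite $\nu$.

The estimate (4.3) uses our boundary condition at $|z|=R$. Other boundary conditions could select other vacua, for example on the Coulomb branch.

### 4.3 Gravity side: exact solutions for simple poles

Now set $H_\infty=0$ and $\delta=0$, and take $2\pi\alpha'm_f=c_f/z$ with $c_f\ne0$. The D7-branes lie on the smooth curves $\zeta=c_f$, where $\zeta\equiv zy$. We choose $q_f=(\zeta-c_f)/\zeta_*$ with constant $\zeta_*$, so that $\tau$ depends only on $\zeta$. Compared to eq. (2.2), the reference scale $\Lambda$ has become $\zeta_*/z$. This choice makes the running coupling compatible with dilatations about the defect. It also removes the negative D7-brane charge that eq. (2.2) would place at $z=0$.

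We solve the first and third conditions in eq. (2.5) by $g_{m\bar n}=K_{m\bar n}$ and $H=-\frac14\Delta_wK$, with the scaling ansatz

$$K=\rho^{-2}F(\xi,\zeta,\bar\zeta),\qquad \xi=\log(\rho^2|z|^2).$$

Then $\rho^4H=F_\xi-F_{\xi\xi}$. Since $dz\wedge dy=d\log z\wedge d\zeta$, we may compute the determinant in the coordinates $(\log z,\zeta)$. The remaining condition is

$$F_{\xi\xi}F_{\zeta\bar\zeta}-|F_{\xi\zeta}|^2=\sigma\,(F_\xi-F_{\xi\xi}).\tag{4.5}$$

We Legendre transform to $p=F_\xi$ and $V(p,\zeta,\bar\zeta)=p\,\xi-F$, for which

$$V_{pp}=\frac1{F_{\xi\xi}},\qquad V_{p\zeta}=-\frac{F_{\xi\zeta}}{F_{\xi\xi}},\qquad V_{\zeta\bar\zeta}=-F_{\zeta\bar\zeta}+\frac{|F_{\xi\zeta}|^2}{F_{\xi\xi}}.$$

Eq. (4.5) becomes the linear equation $V_{\zeta\bar\zeta}+\sigma Z=0$, where $Z\equiv pV_{pp}-1$. Applying $p\,\partial_p^2$ and setting $p=v^2$ gives

$$\Delta_\Sigma Z+v\,\partial_v\left(v^{-1}\partial_vZ\right)=0,\tag{4.6}$$

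where $\Delta_\Sigma$ is the Laplacian of the surface $\Sigma$ with metric $ds^2_\Sigma=\sigma|d\zeta|^2$. Conversely, any solution of eq. (4.6) locally comes from such a $V$. Integrating twice in $p$ leaves an error linear in $p$, which we remove by solving two Poisson equations on $\Sigma$.

To find the metric, let $\psi=\arg z$ and $\mathcal A=-\mathrm{Im}(V_{p\zeta}\,d\zeta)$. Using $\xi=V_p$,

$$
\begin{aligned}
\rho^2g_{m\bar n}dz^md\bar z^n&=\frac{v^2}{1+Z}\left[\Big((1+Z)\frac{dv}v-\frac{d\rho}\rho\Big)^2+(d\psi+\mathcal A)^2\right]+Z\,ds^2_\Sigma,\\
\rho^4H&=\frac{v^2Z}{1+Z}\equiv W^2 .
\end{aligned}
$$

We substitute these into eq. (2.3) and complete the square in $d\rho/\rho$. With $\varrho=\rho/v$, the result is

$$ds^2=\frac{v^2}W\left[\varrho^2(-dx_0^2+dx_1^2)+\frac{d\varrho^2}{\varrho^2}\right]+W\,ds^2_{S^3}+\frac WZ(d\psi+\mathcal A)^2+\frac ZW\left(dv^2+ds^2_\Sigma\right).\tag{4.7}$$

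The equation for $V$ implies $d\mathcal A=v^{-1}*_3dZ$, with $*_3$ the Hodge star of $dv^2+ds_\Sigma^2$. The magnetic five-form (2.6) is

$$\mathcal F=\tfrac12\,d\left[d^c(F_\xi-F)\right]\wedge\mathrm{vol}_{S^3}=d\left(-W^2d\psi+\mathcal B\right)\wedge\mathrm{vol}_{S^3},\tag{4.8}$$

where $\mathcal B$ is a one-form along $\Sigma$ that depends only on $(v,\zeta,\bar\zeta)$. All fields are thus invariant under the isometries of the $AdS_3$ in square brackets. Special conformal transformations of the four Poincaré supercharges give four more, so the defect is $\mathcal N=(4,0)$ superconformal.

Regularity requires $Z>0$, and $Z\propto v^2$ as $v\to0$ so that the $S^3$ closes smoothly. As in ref. [13], the D3-branes correspond to a point source for $Z$, which we put at $\zeta=0$ and $v=v_0$. Let $\mathcal K_T(\zeta,\zeta')$ be the heat kernel of $\Sigma$, defined by the Friedrichs extension at the D7-branes, where $\sigma$ has integrable singularities. The solution is

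$$\boxed{\;Z=\pi vv_0\int_0^\infty\frac{dT}T\,e^{-(v^2+v_0^2)/4T}\,I_1\!\left(\frac{vv_0}{2T}\right)\mathcal K_T(\zeta,0)\;}\tag{4.9}$$

with $I_1$ a modified Bessel function. To verify this, we use Weber's integral to write

$$Z=2\pi\int_0^\infty dT\,h_T\,\mathcal K_T,\qquad h_T=vv_0\int_0^\infty dk\,k\,e^{-k^2T}J_1(kv)J_1(kv_0).$$

The function $h_T$ obeys $\partial_Th_T=v\,\partial_v(v^{-1}\partial_vh_T)$. It equals $v_0\,\delta(v-v_0)$ at $T=0$ and decays as $T^{-2}$. The left-hand side of eq. (4.6) is therefore the integral of a total $T$ derivative, and equals $-2\pi v_0$ times a unit delta function at the source.

The integrand in eq. (4.9) is positive, and is proportional to $v^2$ at small $v$. At a small distance $\ell$ from the source we have $W\to v_0$ and $Z/W\approx1/(2\ell)$. The $\psi$ circle, of period $2\pi$, thus closes there as at the centre of Taub–NUT space, with no conical singularity.

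Fibring the $\psi$ circle and the $S^3$ over a path from $v=0$ to the source produces an $S^5$. By eq. (4.8), the flux of $\mathcal F$ through it has magnitude $4\pi^3v_0^2$. In eq. (2.1) this flux is $4\pi^3L^4$, so $v_0=L^2$ for any $N_f$.

As a check, take $N_f=0$ and $\Sigma=\mathbb C$. Eq. (4.9) then gives

$$Z+\frac12=\frac{|\zeta|^2+v^2+L^4}{2\sqrt{(|\zeta|^2+v^2+L^4)^2-4L^4v^2}},\tag{4.10}$$

which is $AdS_5\times S^5$ in the form of ref. [13]. A probe D7-brane at $\zeta=c$ fills the $AdS_3$. This explains the $AdS_3$ that ref. [1] noticed in the induced metric near a simple pole.

For the $SU(N_c)$ theory, the Landau pole restricts $\Sigma$ to a bounded domain where $\sigma>0$, and we use the Dirichlet heat kernel. However, eqs. (4.7) and (4.9) involve only the metric of $\Sigma$, so they apply to any 7-brane background whose metric is locally $g_s\,\mathrm{Im}\,\tau\,|da|^2$ for a holomorphic coordinate $a$, with patches related by $SL(2,\mathbb Z)$. In particular, $\Sigma$ may be the whole Seiberg–Witten plane of $SU(2)$ with four flavours [18]. D3-branes in that background realise the conformal $USp(2N_c)$ theory with four fundamental hypermultiplets and one antisymmetric hypermultiplet [19]. Eq. (4.9) then describes masses proportional to $1/z$ with no cutoff at all.

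## 5 Summary and outlook

We extended the holomorphic D3/D7 solutions of ref. [1] beyond the probe limit. For any holomorphic masses, the SUGRA equations reduce to eq. (2.8) and $\mathcal N=(4,0)$ SUSY is preserved. With cutoffs and thin D7-brane cores, we proved that the expansion in $g_sN_f$ converges throughout the throat, and that SUSY enhances to $\mathcal N=(8,0)$ at the horizon. For masses proportional to $1/z$ we found exact superconformal solutions with localised D7-branes.

The main remaining problem is to take $\delta\to0$ at fixed $\nu$ for general masses. This needs estimates adapted to the logarithmic singularity of $\sigma$. A related problem is to remove the box by using a completion in F-theory, as we did for simple poles. On the physical side, the adjoint fields now feel the broken translations. Our solutions could therefore be used to study momentum relaxation in the whole system, and entanglement along the flow from $d=4$ hypermultiplets to $d=2$ chiral fermions.

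## Appendix: elliptic estimates

Here we prove facts 1–3 of sec. 2.4 and eq. (4.3), in units where $L=1$. We use three standard results for uniformly elliptic operators with Hölder coefficients and no zeroth-order term [20, chs. 3 and 6]:

- the weak maximum principle;
- solvability of the Dirichlet problem in $C^{2,\beta}$ on smooth bounded domains;
- the local Schauder estimate, which bounds the $C^{2,\beta}$ norm of $u$ on a ball by a constant times $\sup|u|+\|\mathcal Lu\|_{\beta}$ on a ball of twice the radius. It also holds at a smooth portion of the boundary on which $u=0$.

In the coordinates $(z,X)$, the boundary of $\mathcal M$ is the cylinder $|z|=R$ outside a compact set. Together with eq. (2.14), this means that one Schauder constant works for all balls of a fixed small radius.

**Fact 1.** Exhaust $\mathcal M$ by smooth bounded domains that agree with it for $|X|<n$, and solve $\mathcal Lu_n=f$ on each with zero boundary values. Since $\mathcal L(R^2-|z|^2)=-4$, the maximum principle gives

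$$|u_n|\le\tfrac14\left(R^2-|z|^2\right)\sup|f| .\tag{A.1}$$

The Schauder estimate then bounds $u_n$ in $C^{2,\beta}$ on each ball by a constant times $\|f\|_\beta$, for all large $n$. The constant does not depend on the ball. A subsequence converges locally in $C^2$ to a solution obeying the same bound.

For uniqueness, let $u$ be bounded, with $\mathcal Lu=0$ and zero boundary values. Since $\mathcal L\,r^{-4}=0$ and $r^{-4}\to\infty$ at the horizon, the maximum principle gives $|u|\le\epsilon\,r^{-4}$ for every $\epsilon>0$. Hence $u=0$.

**Fact 2.** Under the inversion (2.13),

$$\partial_I=\left(|X|^2\delta_{IK}-2X_IX_K\right)\frac{\partial}{\partial X_K},\qquad H_0=H_\infty+|X|^4 .\tag{A.2}$$

Thus $H_0^{-1/2}\partial_I$ is a vector field with coefficients of order one. Similarly, $H_0^{-1}\partial_I\partial_K$ has second-order coefficients of order one and first-order coefficients of order $1/|X|$. All these coefficients are smooth with bounded derivatives for $|X|\ge1/\Lambda$, which proves the claim.

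**Fact 3.** The function $\ell_1$ is smooth and equals $\log|q|$ for $|q|\ge1$. Its $\beta$-Hölder seminorm $[\ell_1]_\beta$ on the whole plane is therefore finite, and eq. (2.11) gives $[\ell_\delta]_\beta=\delta^{-\beta}[\ell_1]_\beta$. For $|q|\le B$ we also have $|\ell_\delta(q)|\le\log(1/\delta)+\text{const}$, which is $O(\delta^{-\beta})$. On $\mathcal M$ the inversion obeys $|y-y'|\le\Lambda^2|X-X'|$, so the $q_f$ are Lipschitz in $(z,X)$ with a common constant. Hence $\|\ell_\delta(q_f)\|_\beta\le C_3\,\delta^{-\beta}$ for each $f$. The same bound holds for $s$, which is minus their average.

**The near-horizon estimate.** With $\phi$ the solution of sec. 2.4, define the linear operator

$$\mathcal L'u=4u_{z\bar z}+H_0^{-1}\left[\sigma\Delta_wu+4(1+\phi_{z\bar z})u_{y\bar y}-4\,\mathrm{Re}\left(\phi_{z\bar y}u_{y\bar z}\right)\right].\tag{A.3}$$

By eq. (2.17) it is uniformly elliptic in $(z,X)$ for small enough $\nu_*$, and its coefficients have bounded derivatives. The master equation is $\mathcal L'\phi=4(\sigma-1)$. The function $\hat\phi$ has bounded derivatives in $(z,y)$, and $\phi_{z\bar y}=O(\sqrt{H_0})$, so $\mathcal L'\hat\phi=4(\sigma-1)+O(r^2)$. The difference $u=\phi-\hat\phi$ is therefore bounded, vanishes at $|z|=R$, and obeys $\mathcal L'u=O(r^2)$. The last bound also holds for all $(z,X)$ derivatives of $\mathcal L'u$.

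Now consider the positive functions $U_n=r^n(2R^2-|z|^2)$ for $n=2$ and $n=-1$. Direct differentiation gives

$$\mathcal L'U_n=-4r^n+O(r^{n+1}),\tag{A.4}$$

so $\mathcal L'U_n\le-2r^n$ for $r$ below some $r_1$. Choose $C_4$ such that $|\mathcal L'u|\le2C_4r^2$ for $r\le r_1$, and $|u|\le C_4U_2$ at $r=r_1$.

For any $\epsilon>0$, the functions $C_4U_2+\epsilon U_{-1}\pm u$ are supersolutions of $\mathcal L'$ in $r\le r_1$. They are non-negative at $r=r_1$, at $|z|=R$, and as $r\to0$. By the maximum principle they are non-negative throughout, and sending $\epsilon\to0$ gives $|u|\le2C_4R^2r^2$. The local Schauder estimates, and their higher-order versions, extend this bound to all derivatives. This proves eq. (4.3).
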